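\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[LAP outside a finite set of energies]{Limiting absorption principle for discrete Wigner-von Neumann operators outside a finite set of energies}
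\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\Delta+V+W$ on $\Z^d$, where $V$ is of long range and $W(n)=w_0\sin(k(n_1+\dots+n_d))|n|^{-\beta}$. For $\beta=1$ and $d\ge2$, Gol\'enia and Mandich proved a limiting absorption principle on two intervals at the edges of the spectrum. We prove it on the whole spectrum minus an explicit finite set, for every $0<\beta\le1$, in the Agmon-H\"ormander spaces, and under the conditions on $V$ that are classical for $W=0$. In particular there is no singular continuous spectrum. For $\beta=1$ every point of the finite set is needed, except possibly the center of the band in odd dimensions. For the non-isotropic potentials of Gol\'enia and Mandich we weaken the decay hypothesis by a full logarithm, reach the Besov endpoint and enlarge the set of energies. The main tool is a vector field in momentum space that takes equal values at momenta coupled by the oscillation.
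\end{abstract}

\maketitle

\section{Introduction}

A limiting absorption principle (LAP) is a bound on the resolvent of a Hamiltonian that stays uniform as the spectral parameter approaches the real axis. It excludes singular continuous spectrum, and stationary scattering theory is built on it. For short and long range potentials it follows from Mourre's commutator method \cite{Mo,ABG}, which Boutet de Monvel and Sahbani \cite{BSa} implemented on $\Z^d$. The oscillating potentials of von Neumann and Wigner \cite{NW} are too irregular with respect to dilations for that theory. On $\R^d$ they were treated by Gol\'enia and Jecko \cite{GJ} with the energy estimates of G\'erard \cite{G}; see also \cite{JM} and the survey \cite{J}. On $\Z^d$ they were treated by Mandich \cite{Ma}, and then by Gol\'enia and Mandich \cite{GM1}.

For $d\ge2$ the results of \cite{Ma,GM1} on the Wigner-von Neumann potential cover two intervals at the edges of the spectrum. Further inside, the oscillation couples free waves of equal energy, and \cite{GM1} leaves open how to use commutator methods there. The aim of this article is to reach these resonant energies.

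We fix the notation. Let $\mathscr H:=\ell^2(\Z^d)$, with inner product antilinear on the left, and $\jp x:=(1+|x|^2)^{1/2}$. Let $\mathsf e_1,\dots,\mathsf e_d$ be the canonical basis, $(S_iu)(n):=u(n-\mathsf e_i)$ and $(N_iu)(n):=n_iu(n)$. For a potential $F$ set $(\tau_iF)(n):=F(n-\mathsf e_i)$. We consider
\[
H:=\Delta+V+W,\qquad \Delta:=\sum_{i=1}^d(2-S_i-S_i^*),\qquad W(n):=\Re\big(w(n)e^{\ii\kappa\cdot n}\big).
\]
Here $V$ is real, $w$ is complex, $\one:=(1,\dots,1)$, $k\in(0,2\pi)$ and $\kappa:=k\one$. The model case is
\begin{equation}\label{model}
W(n)=w_0\sin(\kappa\cdot n)\,|n|^{-\beta}\quad(n\neq0),\qquad w_0\in\R\setminus\{0\},\quad k\ne\pi .
\end{equation}
The value $k=\pi$ gives potentials such as $w_0(-1)^{n_1+\dots+n_d}|n|^{-1}$, which is also studied in \cite{GM1}. Let $\Omega_j:=\{n\in\Z^d:2^j\le\jp n<2^{j+1}\}$ for $j\ge0$. We call $F$ a \emph{Dini function} if $\sum_j\sup_{\Omega_j}|F|<\infty$.

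\medskip
\noindent\textbf{Hypothesis $(\mathbf W_\beta)$}, where $0<\beta\le1$\textbf{:} $w(n)=O(\jp n^{-\beta})$, and $\jp n(w-\tau_iw)$ is a Dini function for all $i$.

\smallskip
\noindent\textbf{Hypotheses on $V$:} $V(n)\to0$ as $|n|\to\infty$, and one of the following holds for all $i$.
\begin{itemize}
\item[\textbf{(H1)}] $\jp n(V-\tau_iV)$ is a Dini function.
\item[\textbf{(H2)}] $\jp{n_i}(V-\tau_iV)$ is a Dini function.
\item[\textbf{(H3)}] $\jp{n_i}|(V-\tau_iV)(n)|\le\omega_0(\jp n)$, where $\omega_0$ is non-increasing and $\int_1^\infty\omega_0(r)\,dr/r<\infty$.
\end{itemize}

\medskip
Each of (H1) and (H3) implies (H2). Hypothesis (H1) holds for every sum of a short range and a long range potential in the sense of \cite{BSa}, and no rate of decay is imposed on $V$ itself. In all cases $V+W$ is compact, so $\sigma_{\rm ess}(H)=[0,4d]$.

For a self-adjoint operator $Q$ let $\Pi_j(Q)$ be its spectral projection on $\{2^j\le\jp x<2^{j+1}\}$. The Agmon-H\"ormander, or Besov, norms \cite{AH,JP} are
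\[
\|u\|_{B(Q)}:=\sum_{j\ge0}2^{j/2}\|\Pi_j(Q)u\|,\qquad \|u\|_{B^*(Q)}:=\sup_{j\ge0}2^{-j/2}\|\Pi_j(Q)u\| .
\]
For $Q=|N|$ we write $B$ and $B^*$ for the spaces of all sequences of finite norm. This is the optimal pair already for $\Delta$. We also use the generator of dilations $A$, the self-adjoint closure of
\[
\frac\ii2\sum_{i=1}^d\big((S_i-S_i^*)N_i+N_i(S_i-S_i^*)\big)
\]
on finitely supported sequences, see \cite{GM1}. Let $P$ be the projection onto the pure point subspace of $H$, $P^\perp:=1-P$, and $J^\pm:=\{z:\Re z\in J,\ \pm\Im z>0\}$. We say that an open set $\mu\subset\R$ is \emph{regular} if for every compact interval $J\subset\mu$:
\begin{itemize}
\item[(a)] $H$ has finitely many eigenvalues in $J$, counted with multiplicity, and their eigenfunctions decay faster than any power of $|n|$;
\item[(b)] $\sup_{z\in J^\pm}\|(H-z)^{-1}P^\perp\|_{B\to B^*}<\infty$.
\end{itemize}
Finally let $m:=\lfloor1/\beta\rfloor$, and define the finite set
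\begin{gather*}
\Theta_0:=\big\{2d-2(d-2l)\cos(jk/2):\ 0\le l\le d,\ 0\le j\le m\big\},\\
\Theta:=\Theta_0\ \text{ if } d=1,\qquad \Theta:=\Theta_0\cup\{2d\}\ \text{ if } d\ge2 .
\end{gather*}
The points with $j=0$ are the thresholds $0,4,\dots,4d$ of $\Delta$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$ and $0<\beta\le1$, and assume $(\mathrm W_\beta)$ and \textup{(H1)}. Then $(0,4d)\setminus\Theta$ is regular. In particular $\sigma_{\rm sc}(H)=\emptyset$, $\sigma_{\rm ac}(H)=[0,4d]$, and the eigenvalues of $H$ can accumulate only at points of $\Theta$.
\end{theorem}

The second result concerns the non-isotropic conditions (H2) and (H3). For $\beta=1$ let $\mu_0:=(0,4)\setminus\Theta$ if $d=1$, and
\[
\mu_0:=\{E\in(0,4d)\setminus4\Z:\ |E-2d|>2d\,|\cos(k/2)|\}\quad\text{if } d\ge2 .
\]

\begin{theorem}\label{aniso}
Let $\beta=1$ and $w(n)=w_1/|n|$ for $n\neq0$, with $w_1\in\C$.
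\begin{itemize}
\item[(i)] Under \textup{(H2)}, $\mu_0$ is regular. If $d=2$, so is $(0,8)\setminus(\Theta\cup\{4\pm4\cos^2(k/2)\})$. In particular $\sigma_{\rm sc}(H)=\emptyset$ for $d\le2$.
\item[(ii)] Under \textup{(H3)}, for every compact interval $J\subset\mu_0$,
\[
\sup_{z\in J^\pm}\|(H-z)^{-1}P^\perp\|_{B(A)\to B^*(A)}<\infty .
\]
\end{itemize}
\end{theorem}

The third result shows that $\Theta$ does not come from the method.

\begin{theorem}\label{sharp}
Let $W$ be given by \eqref{model}.
\begin{itemize}
\item[(i)] Let $\beta=1$. There is a radial $V$, with $V=O(|n|^{-1})$ and $V-\tau_iV=O(|n|^{-2})$, such that no point of $\Theta_0$ has a regular neighborhood.
\item[(ii)] Let $0<\beta<1$, $d\ge2$ and $V=0$. Then $2d$ has no regular neighborhood.
\end{itemize}
\end{theorem}

Since $(\mathrm W_1)$ implies $(\mathrm W_\beta)$, no point can be removed from $\Theta$ in Theorem \ref{main} when $1/2<\beta<1$ and $k\neq\pi$. The same holds for $\beta=1$ if $d=1$ or $d$ is even, because then $\Theta=\Theta_0$.

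\begin{remark}\label{weights}
If $\sum_j2^j\sup_{2^j\le\jp x<2^{j+1}}|F(x)|^2<\infty$ and $F$ is real, then $F(Q)$ maps $\mathscr H$ boundedly into $B(Q)$. So the bounds above control $F(Q)(H-z)^{-1}P^\perp F(Q)$ on $J^\pm$, with $Q=|N|$ or $Q=A$ respectively. Kato's theory of smooth operators \cite[Section XIII.7]{RS} then gives the local decay estimate
\[
\int_\R\|F(Q)e^{-\ii tH}P^\perp E_J(H)u\|^2\,dt\le C\|u\|^2 ,
\]
and shows that $H$ is absolutely continuous on the range of $P^\perp E_J(H)$.
\end{remark}

\begin{example}
Take \eqref{model} with $d=3$, $k=\pi/2$ and $\beta=1$. Let $V(n)=\ln^{-q}(2+|n|)$ with $q>0$, or let $V(n)=O(|n|^{-1}\ln^{-q}|n|)$ with $q>1$. Theorem \ref{main} gives the LAP on $[0,12]$ outside the nine points $0,4,6,8,12$, $6\pm\sqrt2$, $6\pm3\sqrt2$. The theorem of \cite{GM1} needs $q>2$ in both cases, and covers $(0,4-2\sqrt2)\cup(8+2\sqrt2,12)$.
\end{example}

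Here is the main theorem of \cite{GM1} in general. Put $\ln_1(x):=\ln(1+x)$ and $\ln_{j+1}:=\ln_1\circ\ln_j$. The hypothesis is that, for some $M\ge0$ and $r=2<q$,
\begin{equation}\label{GMhyp}
|V(n)|+\sum_i|n_i(V-\tau_iV)(n)|=O\Big(\ln_{M+1}^{-q}(|n|)\prod_{j=1}^M\ln_j^{-r}(|n|)\Big).
\end{equation}
The conclusion, for \eqref{model} with $\beta=1$, is a LAP with the weights $F(A)$, where $F(x)=\jp x^{-1/2}\ln_{M+1}^{-p}(\jp x)\prod_{j=1}^M\ln_j^{-1/2}(\jp x)$ and $p>1/2$. It holds on $\mu_0$ if $d=1$, and within distance $4-4|\cos(k/2)|$ of the band edges if $d\ge2$. For $k=\pi$ it holds on $\mu_0$. Now (H3) follows from \eqref{GMhyp} as soon as $r=1<q$, these weights satisfy the condition of Remark \ref{weights}, and these energies lie in $\mu_0$. So Theorem \ref{aniso} contains the LAP of \cite{GM1}, and confirms the suggestion made there that $r=2$ is a technical restriction.

The later articles \cite{GM2,GM3} find bands of absolutely continuous spectrum when $V-\tau_i^\ell V$ decays for some integer $\ell$. We know of no earlier LAP for \eqref{model} at all but finitely many energies when $d\ge2$. In dimension one the spectral conclusions of Theorem \ref{main} are essentially known, by transfer matrix methods; see Lukic \cite{Lu} for arbitrary $\beta$, and Liu \cite{Li} for all potentials that are $O(|n|^{-1})$.

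Three questions are not settled here. For $d\ge3$ we reach the energies outside $\mu_0$ under (H1), but not under (H2) or \eqref{GMhyp}. For $\beta=1$ and odd $d\ge3$ we do not know whether $2d$ must be excluded. For $\beta\le1/2$ we do not claim that $\Theta$ is minimal.

We comment on the proof. Let $h$ be the symbol of $\Delta$. If $h(\xi)=h(\xi+\kappa)$, then $W$ can switch a wave between the velocities $\nabla h(\xi)$ and $\nabla h(\xi+\kappa)$. Unless they point in opposite directions, some vector $v$ has a positive product with both, and $x\cdot v$ increases whatever switches occur. Opposite directions occur only at energies in $\Theta$. We therefore replace the field $\nabla h$ behind $A$ by a field $v(\xi)$ that takes equal values at coupled momenta. General fields in momentum space go back to \cite{Mo,ABG}. They were applied to oscillating potentials in \cite{Na,Mar}, and patched together from local pieces in \cite{GN}. The observation that energy cutoffs remove a non-resonant oscillation is taken from \cite{GJ,Ma}. Deriving Besov bounds from commutators with bounded multipliers is also an established technique, see \cite[Chapter XXX]{Ho}, \cite{AIIS} and \cite{La}. What we add is the matching condition on $v$, the geometry showing that it can be met, and multipliers suited to it.

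Section \ref{S2} sets up an elementary symbol calculus. Section \ref{S3} constructs $v$, and Section \ref{S4} estimates the commutators with $W$ and $V$. Theorems \ref{main} and \ref{aniso}(i) are proved in Section \ref{S5}, Theorem \ref{aniso}(ii) in Section \ref{S6}, and Theorem \ref{sharp} in Section \ref{S7}.

\section{Basics of the symbol calculus on the lattice}\label{S2}

A \emph{weight} is a function $\rho:\R^d\to(0,\infty)$ such that, for some $C$,
\[
\rho(x)\le C\rho(y)\big(\jp x/\jp y+\jp y/\jp x\big)^C .
\]
By Peetre's inequality $\rho(x)\le C'\rho(y)\jp{x-y}^C$. We write $\cO(\rho)$ for any matrix $Q$ on $\Z^d$ with $|Q(n,n')|\le C_K\rho(n)\jp{n-n'}^{-K}$ for all $K$. When parameters are present, all such constants are understood to be uniform in them.

Let $\T^d:=(\R/2\pi\Z)^d$. For a function $a$ on $\Z^d\times\T^d$ define
\[
\Op(a)(n,n'):=(2\pi)^{-d}\int_{\T^d}a(n,\xi)e^{\ii(n-n')\cdot\xi}\,d\xi .
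\]
If $|\partial_\xi^\alpha a|\le C_\alpha\rho(n)$ for all $\alpha$, then $\Op(a)=\cO(\rho)$. If $b$ depends on $\xi$ alone we write $b(D):=\Op(b)$; then $\Op(a)b(D)=\Op(ab)$. We have $\Delta=h(D)$ with $h(\xi):=2d-2\sum_i\cos\xi_i$. The operator $T$ of multiplication by $e^{\ii\kappa\cdot n}$ satisfies
\begin{equation}\label{shift}
\Op(a)T=T\Op\big(a(\cdot,\cdot+\kappa)\big).
\end{equation}
Let $S(\rho)$ be the set of $a\in C^\infty(\R^d\times\T^d)$ with $|\partial_x^\gamma\partial_\xi^\alpha a|\le C_{\alpha\gamma}\,\rho(x)\jp x^{-|\gamma|}$.

\begin{lemma}\label{calc}
Let $\rho,\rho'$ be weights, $a\in S(\rho)$ and $b\in C^\infty(\T^d)$.
\begin{itemize}
\item[(i)] $\cO(\rho)^*=\cO(\rho)$, $\cO(\rho)\cO(\rho')=\cO(\rho\rho')$, and $|\jp{u,\cO(\rho)u'}|\le C\|\rho^{1/2}u\|\,\|\rho^{1/2}u'\|$. Every $\cO(1)$ is bounded on $\mathscr H$, $B$ and $B^*$.
\item[(ii)] If $|F-\tau_iF|\le\rho'$ for all $i$, then $[F,\cO(\rho)]=\cO(\rho\rho')$.
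\item[(iii)] $b(D)\Op(a)=\Op(ab)+\cO(\rho\jp n^{-1})$, and
\[
\ii[\Delta,\Op(a)]=\Op(\nabla h\cdot\nabla_xa)+\cO(\rho\jp n^{-2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Peetre's inequality and Schur's test give (i), except for the bounds on $B$ and $B^*$. If $Q=\cO(1)$ then $\jp N^{\pm1}Q\jp N^{\mp1}=\cO(1)$, so $\|1_{\Omega_i}Q1_{\Omega_j}\|\le C2^{-|i-j|}$, and these bounds follow. For (ii), summing along a shortest lattice path gives $|F(n)-F(n')|\le C\rho'(n)\jp{n-n'}^C$. For (iii), write $b(\xi)=\sum_pb_pe^{-\ii p\cdot\xi}$. The symbol of $b(D)\Op(a)$ is $\sum_pb_pe^{-\ii p\cdot\xi}a(n-p,\xi)$, and we apply Taylor's formula in $p$.
\end{proof}

A weak form of the sharp G\aa rding inequality will be enough.

\begin{lemma}\label{garding}
Let $\rho$ be a bounded weight and $0\le a\in S(\rho)$. Then $\Op(a)=Q+\cO(\rho\jp n^{-1/2})$ for some bounded $Q\ge0$.
\end{lemma}

\begin{proof}
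Let $\Lambda_n:=\{p\in\Z^d:|p-n|_\infty\le\jp n^{1/2}\}$ and $\chi_p(n):=|\Lambda_n|^{-1/2}1_{\Lambda_n}(p)$. The operator $Q:=\sum_p\chi_p\,a(p,D)\,\chi_p$ is non-negative on finitely supported sequences, and
\[
Q(n,n')=\sum_p\chi_p(n)\chi_p(n')\,a(p,D)(n,n').
\]
For $p\in\Lambda_n$ the mean value theorem gives
\[
|a(p,D)(n,n')-\Op(a)(n,n')|\le C_K\rho(n)\jp n^{-1/2}\jp{n-n'}^{-K}.
\]
Moreover $\sum_p\chi_p(n)\chi_p(n')=|\Lambda_n\cap\Lambda_{n'}|\,(|\Lambda_n||\Lambda_{n'}|)^{-1/2}$ lies between $1-C|n-n'|\jp n^{-1/2}$ and $1$. The lemma follows.
\end{proof}

\section{Constructing the conjugate vector field}\label{S3}

Fix $E\in(0,4d)\setminus\Theta$ and let $\Sigma:=\{\xi\in\T^d:h(\xi)=E\}$. Since $E\notin4\Z$, $\nabla h$ does not vanish on $\Sigma$. Define
\[
\ord(\xi):=\inf\{|j|:\ j\in\Z,\ \xi+j\kappa\in\Sigma\}\in[0,\infty].
\]
The sets $X_p:=\{\ord\ge p\}$ are open, and $X_p\pm\kappa\subset X_{p-1}$. The \emph{resonant set}
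\[
Y:=\{\xi\in\T^d:\ \ord(\xi)+\ord(\xi+\kappa)<m\}
\]
is compact. For $m=1$ it is $\Sigma\cap(\Sigma-\kappa)$. A field $v\in C^\infty(\T^d;\R^d)$ is \emph{adapted} to $E$ if
\begin{equation}\label{adapted}
v\cdot\nabla h>0\ \text{ on }\Sigma,\qquad v(\xi+\kappa)=v(\xi)\ \text{ for $\xi$ in a neighborhood of }Y .
\end{equation}
It is \emph{separated} if each $v_i$ depends on $\xi_i$ only.

\subsection{The geometry of resonant pairs}
Let $t\notin2\pi\Z$. By the addition formula, the two points $\eta\pm\frac t2\one$ both lie in $\Sigma$ if and only if
\begin{equation}\label{pair}
\sum_i\sin\eta_i=0\qquad\text{and}\qquad E=2d-2\cos(t/2)\sum_i\cos\eta_i .
\end{equation}

\begin{lemma}\label{geometry}
Each orbit $\xi+\Z\kappa$ contains at most two points of $\Sigma$. If $\xi$ and $\xi'=\xi+j\kappa$ are distinct points of $\Sigma$ and $1\le j\le m$, then $\nabla h(\xi')$ is not a negative multiple of $\nabla h(\xi)$.
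\end{lemma}

\begin{proof}
For $d=1$ the set $\Sigma$ has two points. For $d\ge2$ the function $t\mapsto h(\xi+t\one)-2d=-2\Re(e^{\ii t}\sum_ie^{\ii\xi_i})$ takes the non-zero value $E-2d$ at most twice per period. This proves the first claim.

Put $t=jk$ and $\eta=\xi+\frac t2\one$, so that \eqref{pair} holds. If $\cos(t/2)=0$ then $E=2d\in\Theta_0$, so $\cos(t/2)\ne0$. Suppose that $\nabla h(\xi')=-c\nabla h(\xi)$ with $c>0$. This reads
\[
(1+c)\cos(t/2)\sin\eta_i+(1-c)\sin(t/2)\cos\eta_i=0\quad\text{for all } i .
\]
Hence $\sin\eta_i=c'\cos\eta_i$ with $c'$ independent of $i$, and no $\cos\eta_i$ vanishes. Summing over $i$ gives $c'\sum_i\cos\eta_i=0$. If $c'=0$, then every $\cos\eta_i$ is $\pm1$ and $E\in\Theta_0$. Otherwise $\sum_i\cos\eta_i=0$, so $d\ge2$ and $E=2d$. Both cases are excluded.
\end{proof}

\subsection{Existence of adapted fields}

\begin{proposition}\label{field}
Every $E\in(0,4d)\setminus\Theta$ admits an adapted field.
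\end{proposition}

\begin{proof}
Consider the graph on $\T^d$ whose edges are the pairs $\{\xi,\xi+\kappa\}$ with $\xi\in Y$. Fix $\xi_0\in\Sigma$ and let $\mathcal C$ be its connected component. It lies in one orbit and its vertices have order less than $m$. By Lemma \ref{geometry} it is finite.

Suppose that $\mathcal C$ contains a second point $\xi_1\in\Sigma$. Label each vertex of a path from $\xi_0$ to $\xi_1$ by a point of $\Sigma$ that realizes its order. The labels are $\xi_0$ or $\xi_1$, and they change across some edge $\{\xi,\xi+\kappa\}$ with $\xi\in Y$. So $\xi_1=\xi_0+j\kappa$ with $|j|\le\ord(\xi)+1+\ord(\xi+\kappa)\le m$. By Lemma \ref{geometry}, whether or not $\xi_1$ exists, the vector
\[
e:=\sum_{\eta\in\mathcal C\cap\Sigma}\nabla h(\eta)/|\nabla h(\eta)|
\]
satisfies $e\cdot\nabla h>0$ on $\mathcal C\cap\Sigma$.

Let $\chi\ge0$ be smooth and supported in a small ball around $0\in\T^d$, with $\chi(0)>0$. Set
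\[
v_{\xi_0}(\xi):=\sum_{\eta\in\mathcal C}\chi(\xi-\eta)\,e .
\]
If the ball is small enough, its translates by points of $\mathcal C\setminus\Sigma$ miss $\Sigma$, and $e\cdot\nabla h>0$ on its translates by points of $\mathcal C\cap\Sigma$. Thus $v_{\xi_0}\cdot\nabla h\ge0$ on $\Sigma$, with strict inequality near $\xi_0$. The difference $v_{\xi_0}(\cdot+\kappa)-v_{\xi_0}$ is supported near the symmetric difference of $\mathcal C$ and $\mathcal C-\kappa$. This finite set misses $Y$, because for $\eta\in Y$ we have $\eta\in\mathcal C$ if and only if $\eta+\kappa\in\mathcal C$. So the difference vanishes near $Y$ if the ball is small. By compactness of $\Sigma$, a finite sum of fields $v_{\xi_0}$ is adapted.
\end{proof}

\begin{proposition}\label{sepfield}
Let $m=1$. If $E\in\mu_0$, then $Y=\emptyset$, so $\nabla h$ is a separated adapted field. If $d=2$ and $E\in(0,8)\setminus(\Theta\cup\{4\pm4\cos^2(k/2)\})$, then a separated adapted field exists.
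\end{proposition}

\begin{proof}
The first claim follows from \eqref{pair} with $t=k$. For the second we may assume that $Y\neq\emptyset$. Since $E\ne4$, \eqref{pair} forces $\cos(k/2)\neq0$ and $\eta=\pm(t_0,-t_0)$, where $4-E=4\cos(k/2)\cos t_0$. Since $E\notin\Theta$ we can take $t_0\in(0,\pi)$. With $p:=t_0+k/2$ and $q:=t_0-k/2$ we get $Y=\{(q,-p),(-p,q)\}$. The numbers
\[
\sin p\sin q=\cos^2(k/2)-\cos^2t_0,\qquad \cos q-\cos p=2\sin t_0\sin(k/2)
\]
are non-zero, so $\pm p,\pm q$ are four distinct points of $\T$.

Let $0\le\psi\le1$ be smooth, even, equal to $1$ near $0$, and of small support. Put $\chi(t):=\psi(\cos t-\cos p)+\psi(\cos t-\cos q)$. This function is supported in four small arcs around $\pm p,\pm q$. On $\Sigma$ we have $\cos\xi_1+\cos\xi_2=\cos p+\cos q$, hence $\chi(\xi_1)=\chi(\xi_2)$. Let $g_0$ equal $\sgn\cos(k/2)$ on the arcs around $p$ and $q$, and the opposite sign on the other two. Set
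\[
g(t):=(1-\chi(t))\sin t+\chi(t)g_0(t),\qquad v(\xi):=(g(\xi_1),g(\xi_2)).
\]
Then $g=g_0$ near the four points, which gives the second condition in \eqref{adapted}. On $\Sigma$,
\[
\tfrac12v\cdot\nabla h=(1-\chi(\xi_1))(\sin^2\xi_1+\sin^2\xi_2)+\chi(\xi_1)\big(g_0(\xi_1)\sin\xi_1+g_0(\xi_2)\sin\xi_2\big).
\]
Where $\chi(\xi_1)\ne0$, one coordinate is near $\pm p$ and the other is near $\pm q$. There the last bracket is close to $2\sin t_0|\cos(k/2)|>0$. So $v\cdot\nabla h>0$ on $\Sigma$.
\end{proof}

\section{Preliminary lemmas for the proofs of Theorems \ref{main} and \ref{aniso}}\label{S4}

We assume $(\mathrm W_\beta)$ and work in one of two cases:
\[
\text{Case I: (H1) holds;}\qquad\qquad\text{Case II: (H2) holds and }\beta=1 .
\]
Let $F$ be the sum of the absolute values of the Dini functions in these hypotheses, and let $\epsilon_0:=\min\{1/2,\,\beta,\,(m+1)\beta-1\}>0$. Put
\[
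\omega(x):=\jp x^{-\epsilon_0}+2\sum_j\Big(\sup_{\Omega_j}F\Big)\min\Big(\frac{2^j}{\jp x},\frac{\jp x}{2^j}\Big).
\]
We use only that $\omega$ is a weight, is a Dini function, and dominates both $F$ and $\jp x^{-\epsilon_0}$. Let $\omega_j:=\sup_{\Omega_j}\omega$ and $\nu:=\omega\jp x^{\beta-1}$. In both cases $|V-\tau_iV|\le\nu$ and $|w-\tau_iw|\le\omega\jp n^{-1}\le\nu$. We write $W=\frac12\sum_\pm T^{\pm1}w_\pm$, with $w_+=w$ and $w_-=\bar w$.

The first lemma says that a solution gains a factor $\jp n^{-\beta}$ for each step $\kappa$ that separates its momentum from $\Sigma$.

\begin{lemma}\label{elliptic}
Let $p\ge0$ and $\chi\in C_c^\infty(X_p)$. Uniformly for $z$ in a complex neighborhood of $E$,
\[
\chi(D)=\cO(1)(H-z)+\cO(\jp n^{-p\beta}+\nu).
\]
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Let $p\ge1$. Then $|h-E|\ge3\epsilon$ on $\supp\chi$ for some $\epsilon>0$. The potential $\tilde V:=V1_{|V|\le\epsilon}$ differs from $V$ at finitely many sites. For $|z-E|\le\epsilon$ put
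\[
Q:=\Op\Big(\frac{\chi(\xi)}{h(\xi)+\tilde V(n)-z}\Big)=\cO(1).
\]
By Lemma \ref{calc}(ii),
\[
\chi(D)=Q(\Delta-z)+\tilde VQ=Q(H-z)-QW+\cO(\nu).
\]
Choose $\tilde\chi\in C_c^\infty(X_p)$ equal to $1$ on $\supp\chi$, and let $\chi_\pm:=\tilde\chi(\cdot\pm\kappa)\in C_c^\infty(X_{p-1})$. Since $Q=Q\tilde\chi(D)$, formula \eqref{shift} gives
\[
QW=\tfrac12\sum_\pm QT^{\pm1}\chi_\pm(D)w_\pm=\sum_\pm\cO(\jp n^{-\beta})\chi_\pm(D)+\cO(\nu).
\]
Now apply the induction hypothesis to $\chi_\pm$.
\end{proof}

We write $\cN(\rho)$ for any operator of the form
\[
\cO(\rho\jp n^{-\beta})(H-z)+(H-z)^*\cO(\rho\jp n^{-\beta})+\cO(\rho\,\omega\jp n^{-1}),
\]
with bounds uniform for $z$ near $E$. Since $\jp n^{-\beta}+\nu\le2\omega$, Lemma \ref{elliptic} with $p=1$ shows that
\begin{equation}\label{offshell}
\cO(\rho\jp n^{-1})\,(1-\theta)(D)=\cN(\rho)\qquad\text{if $\theta\in C^\infty(\T^d)$ equals $1$ near $\Sigma$.}
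\end{equation}

\begin{lemma}\label{commW}
Let $a\in S(\rho)$. Suppose that $a(x,\xi+\kappa)=a(x,\xi)$ for all $x$ and all $\xi$ in an open set $\mathcal U\supset Y$. Then $[W,\Op(a)]=\cN(\rho)$, in a neighborhood of $E$ that does not depend on $a$ or $\rho$ once $\mathcal U$ is fixed.
\end{lemma}

\begin{proof}
We treat $Tw$. The term $T^{-1}\bar w$ is handled in the same way, with $\kappa,Y,\mathcal U$ replaced by $-\kappa,Y+\kappa,\mathcal U+\kappa$. By \eqref{shift} and Lemma \ref{calc}(ii),
\[
[Tw,\Op(a)]=T\Op(c)w+\cO(\rho\,\omega\jp n^{-1}),\qquad c(x,\xi):=a(x,\xi)-a(x,\xi+\kappa).
\]
The symbol $c$ vanishes for $\xi\in\mathcal U$. Outside $\mathcal U$ we have $\ord(\xi)+\ord(\xi+\kappa)\ge m$. So the compact set $\T^d\setminus\mathcal U$ is covered by the open sets $X_p\cap(X_{m-p}-\kappa)$, $0\le p\le m$. A partition of unity in $\xi$ gives $c=\sum_pc_p$ with $c_p\in S(\rho)$ and
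\[
c_p(x,\xi)=\chi_p'(\xi+\kappa)\,c_p(x,\xi)\,\chi_p(\xi).
\]
Here $\chi_p\in C_c^\infty(X_p)$ and $\chi_p'\in C_c^\infty(X_{m-p})$ are real cutoffs determined by $\mathcal U$. Put $M_p:=T\Op(c_p)w=\cO(\rho\jp n^{-\beta})$. By \eqref{shift}, Lemma \ref{calc} and $\jp n^{-\beta}\le\omega$,
\[
M_p=\chi_p'(D)M_p\chi_p(D)+\cO(\rho\,\omega\jp n^{-1}).
\]
Apply Lemma \ref{elliptic} to $\chi_p(D)$, and its adjoint to $\chi_p'(D)$. The terms that contain $H-z$ or $(H-z)^*$ have the required form. The remaining term is $\cO$ of
\[
\rho\jp n^{-\beta}(\jp n^{-p\beta}+\nu)(\jp n^{-(m-p)\beta}+\nu)\le C\rho\big(\jp n^{-(m+1)\beta}+\jp n^{-\beta}\nu\big),
\]
and this is at most $C\rho\,\omega\jp n^{-1}$.
\end{proof}

\begin{lemma}\label{commV}
Let $a\in S(\rho)$. In Case II assume also that
\begin{equation}\label{sepsymbol}
|\partial_\xi^\alpha\partial_{\xi_i}a(x,\xi)|\le C_\alpha\,\rho(x)\,|x_i|/\jp x\qquad\text{for all $\alpha$ and $i$.}
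\end{equation}
Then $[V,\Op(a)]=\cO(\rho\,\omega\jp n^{-1})$.
\end{lemma}

\begin{proof}
Case I is Lemma \ref{calc}(ii). In Case II fix $n\ne n'$ and let $\mathcal I:=\{i:n_i\ne n_i'\}$. A shortest lattice path from $n$ to $n'$ uses only directions in $\mathcal I$, so
\[
|V(n)-V(n')|\le C\omega(n)\jp{n-n'}^C\sum_{i\in\mathcal I}\jp{n_i}^{-1}.
\]
For each $i\in\mathcal I$, an integration by parts in $\xi_i$ and \eqref{sepsymbol} give
\[
|\Op(a)(n,n')|\le C_K\rho(n)|n_i|\jp n^{-1}\jp{n-n'}^{-K}.
\]
Multiply the two bounds term by term.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{aniso}(i)}\label{S5}

\subsection{The weighted commutator estimate}
For a sequence $u$ let $\alpha_j(u):=2^{-j}\|1_{\Omega_j}u\|^2$, so that $\|u\|_{B^*}^2=\sup_j\alpha_j(u)$.

\begin{proposition}\label{key}
Suppose that $E$ admits an adapted field $v$, separated in Case II. There is $\epsilon>0$ such that for every $s\ge1$ there is $C_s$ with the following property. If $|z-E|\le\epsilon$, $u\in\mathscr H$ and $f:=(H-z)u\in B$, then for all $i\ge0$
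\begin{equation}\label{keyest}
\alpha_i(u)\le C_s\|f\|_B\|u\|_{B^*}+C_s\sum_{j\ge0}\omega_j\,2^{-s(i-j)_+}\alpha_j(u).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\gamma>0$ and a smooth $0\le\theta\le1$, equal to $1$ near $\Sigma$, with $v\cdot\nabla h\ge2\gamma$ on $\supp\theta$. Fix $\delta>0$ with $\delta\sup|\nabla h|\le\gamma$, and $0\le\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$. For $L\ge1$ put
\[
\Phi(t):=\sgn(t)\min(|t|,L)^s,\qquad\rho(x):=\min(\jp x,L)^s ,
\]
and define
\[
a(x,\xi):=\int\Phi\big(x\cdot v(\xi)+\delta\jp x\tau\big)\phi(\tau)\,d\tau=\frac1{\delta\jp x}\int\Phi(t)\,\phi\Big(\frac{t-x\cdot v(\xi)}{\delta\jp x}\Big)dt .
\]
All constants below are independent of $L$. In the last integral $|t|\le C\jp x$, so $|\Phi(t)|\le C\rho(x)$, and no derivative falls on $\Phi$. Hence $a\in S(\rho)$. If $v$ is separated, then $\partial_{\xi_i}$ produces the factor $x_iv_i'(\xi_i)/\jp x$, so \eqref{sepsymbol} holds. By \eqref{adapted}, $a$ satisfies the hypothesis of Lemma \ref{commW} with a fixed $\mathcal U$. Let $G:=\Op(a)$. Lemmas \ref{calc}, \ref{commW} and \ref{commV} give
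\[
\ii[H,G]=\Op(b)+\cN(\rho),\qquad b:=\nabla h\cdot\nabla_xa\in S(\rho\jp x^{-1}).
\]

Since $\Phi$ is Lipschitz and non-decreasing, for $\xi\in\supp\theta$ we have
\begin{align*}
b&=\int\Phi'(x\cdot v+\delta\jp x\tau)\Big(v\cdot\nabla h+\delta\tau\frac{x\cdot\nabla h}{\jp x}\Big)\phi(\tau)\,d\tau\\
&\ge\gamma\int\Phi'(x\cdot v+\delta\jp x\tau)\,\phi(\tau)\,d\tau\ \ge\ 0 .
\end{align*}
Let $c_0:=(1+\delta+\sup|v|)^{-1}$. If $\jp x\le c_0L$, the argument $t$ of $\Phi'$ satisfies $|t|<L$, so $\Phi'(t)=s|t|^{s-1}$. As $\inf_y\int|y+\tau|^{s-1}\phi(\tau)\,d\tau>0$, we get $b\ge c_1\jp x^{s-1}$ there, with $c_1>0$. Take $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi=1$ on $[0,1/2]$, and set
\[
g(x):=c_1\jp x^{s-1}\psi\big(\jp x/(c_0L)\big)\in S(\rho\jp x^{-1}).
\]
Then $(b-g)\theta\ge0$ everywhere. Write $b=g+(b-g)\theta+(b-g)(1-\theta)$. We apply Lemma \ref{garding} to the second term, using $\jp n^{-1/2}\le\omega$, and \eqref{offshell} to the third. This gives
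\begin{equation}\label{positive}
\ii[H,G]=g+Q+\cN(\rho),\qquad Q\ge0 .
\end{equation}
The neighborhood of $E$ in which this holds depends only on $\theta$ and $\mathcal U$.

On the other hand,
\begin{equation}\label{virial}
\begin{gathered}
\jp{u,[H,G]u}=\jp{f,Gu}-\jp{G^*u,f}+(\bar z-z)\jp{u,Gu},\\
|\Im z|\,\|u\|^2=|\Im\jp{u,f}| .
\end{gathered}
\end{equation}
Since $G=\cO(L^s)$, we obtain $|\jp{u,[H,G]u}|\le CL^s\|f\|_B\|u\|_{B^*}$. The terms of $\cN(\rho)$ that contain $H-z$ or its adjoint obey the same bound. So the real part of the expectation of \eqref{positive} yields
\[
\sum_{\jp n\le c_0L/2}\jp n^{s-1}|u(n)|^2\le CL^s\|f\|_B\|u\|_{B^*}+C\sum_n\frac{\omega(n)\rho(n)}{\jp n}|u(n)|^2 .
\]
Take $L=2^{i+2}/c_0$ and divide by $2^{si}$.
\end{proof}

Let $\mu$ be one of the sets claimed to be regular in Theorem \ref{main} or Theorem \ref{aniso}(i). By Propositions \ref{field} and \ref{sepfield}, Proposition \ref{key} applies at every $E\in\mu$. Let $J\subset\mu$ be a compact interval, and let $I\supset J$ be an open interval with $\bar I\subset\mu$. By compactness, \eqref{keyest} holds uniformly for $\Re z\in\bar I$ and $|\Im z|$ small.

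\subsection{Decay of the eigenfunctions}

\begin{lemma}\label{decay}
Let $\lambda\in\bar I$. Suppose that $(H-\lambda)u=0$ pointwise and that $\alpha_j(u)\to0$. Then $u\in\mathscr H$, and $\|\jp N^su\|\le C_s\|u\|$ for every $s$, with $C_s$ independent of $\lambda$ and $u$.
\end{lemma}

\begin{proof}
Let $\psi$ be as above and $u_R:=\psi(|n|/R)u$. Then $(H-\lambda)u_R=[\Delta,\psi(|n|/R)]u$ has $B$-norm at most $CR^{-1/2}\|1_{R/4\le|n|\le2R}\,u\|$, which tends to $0$. Apply \eqref{keyest} to $u_R$ and let $R\to\infty$. We find that \eqref{keyest} holds for $u$ with $f=0$.

For an integer $l\geq 0$ let $M_l:=\sup_i2^{s\min(i,l)}\alpha_i(u)$, which is finite. Since $\min(i,l)-(i-j)_+\le\min(j,l)$,
\[
M_l\le C_s\sum_j\omega_j2^{s\min(j,l)}\alpha_j(u).
\]
Choose $j_0$ with $C_s\sum_{j\ge j_0}\omega_j\le1/2$. Then $M_l\le C_s'\sum_{j<j_0}\alpha_j(u)$ for all $l$. Let $l\to\infty$. As $s\geq 1$ is arbitrary, the lemma follows.
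\end{proof}

By Lemma \ref{decay} the normalized eigenfunctions with eigenvalue in $\bar I$ lie in a compact subset of $\mathscr H$. So an orthonormal family of them is finite, which proves (a). Thus $P_I:=PE_I(H)$ has finite rank and its range lies in $B$. Moreover
\begin{equation}\label{PI}
\|(H-z)^{-1}(P-P_I)\|\le\operatorname{dist}(J,\R\setminus I)^{-1}\qquad(z\in J^\pm).
\end{equation}
Hence (b) is equivalent to the same bound with $1-P_I$ in place of $P^\perp$.

\subsection{The resolvent bound}
Suppose that this bound fails. Then there are $z_p\in J^\pm$ and $g_p\to0$ in $B$ such that $u_p:=(H-z_p)^{-1}(1-P_I)g_p$ has $\|u_p\|_{B^*}=1$. We have $(H-z_p)u_p=(1-P_I)g_p\to0$ in $B$, and necessarily $\Im z_p\to0$. Passing to a subsequence, $z_p\to\lambda\in J$ and $u_p\to u$ pointwise, where $(H-\lambda)u=0$. By \eqref{keyest} with $s=1$,
\[
\alpha_i(u_p)\le o(1)+\epsilon_i,\qquad\epsilon_i:=C_1\sum_j\omega_j2^{-(i-j)_+},
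\]
where $o(1)$ is uniform in $i$, and $\epsilon_i\to0$ as $i\to\infty$. For large $p$ the supremum $\sup_i\alpha_i(u_p)=1$ is therefore attained in a fixed finite range of $i$, so $u\ne0$. Also $\alpha_i(u)\le\epsilon_i\to0$. By Lemma \ref{decay}, $u$ is an eigenfunction and lies in $B$. In particular $u=P_Iu$, so $\jp{u,u_p}=0$. But $\jp{u,u_p}\to\|u\|^2$, because $u\in B$ and $(u_p)$ is bounded in $B^*$. This contradiction proves (b).

The statements on the spectrum follow from Remark \ref{weights}, because finitely many points cannot carry a continuous measure and $\sigma_{\rm ess}(H)=[0,4d]$. This proves Theorem \ref{main} and Theorem \ref{aniso}(i). \qed

\section{Proof of Theorem \ref{aniso}(ii)}\label{S6}

We are in Case II. Under (H3) we may take, for a large constant $C$,
\[
\omega(x):=C\jp x^{-1/2}+\jp x^{-1}\int_0^{\jp x}\omega_0(\max(r,1))\,dr .
\]
This has all the properties required in Section \ref{S4}, by Fubini's theorem for the Dini property. It is also a non-increasing function of $\jp x$, which we denote by $\omega(\jp x)$.

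We have $A=\Op(x\cdot\nabla h)-\ii\sum_i\cos D_i$. In particular $A\jp N^{-1}$ is bounded. Hence $\|\Pi_i(A)1_{\Omega_j}\|\le C\min(1,2^{j-i})$, and $B\subset B(A)$ continuously. For smooth $b$ the commutator $\ii[b(D),A]=(\nabla b\cdot\nabla h)(D)$ is bounded.

\begin{lemma}\label{upgrade}
Let $E\in\mu_0$. For $z$ near $E$, $u\in\mathscr H$ and $f:=(H-z)u\in B(A)$,
\[
\|u\|_{B^*(A)}\le C\|f\|_{B(A)}+C\|\jp N^{-1}u\| .
\]
\end{lemma}

\begin{proof}
Here $Y=\emptyset$, and $x\cdot\nabla h\in S(\jp x)$ satisfies \eqref{sepsymbol}. Choose a smooth $0\le\theta\le1$, equal to $1$ near $\Sigma$ and to $0$ at the critical points of $h$. Then $b:=|\nabla h|^2+1-\theta\ge\gamma$ for some $\gamma>0$. We abbreviate $b(D)$ to $b$. Lemmas \ref{commW} and \ref{commV} and formula \eqref{offshell}, with $\rho=\jp x$, give
\begin{equation}\label{Hprime}
H':=\ii[H,A]=b+\cO(1)(H-z)+(H-z)^*\cO(1)+\cO(\omega).
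\end{equation}
This commutator is bounded on a core of $A$, so $H$ is of class $C^1(A)$. Thus $r_t:=(A+\ii t)^{-1}$ satisfies $\ii[H,r_t]=-r_tH'r_t$, see \cite[Section 6.2]{ABG}, and the analogous formula holds for $b$.

Let $t_0$ be large. Put $u_t:=r_tu$ and $M^2:=\sup_{t\ge t_0}t\|u_t\|^2<\infty$. Note that $\|u_{-t}\|=\|u_t\|$, and that $\|u\|_{B^*(A)}\le C(t_0)M$ by the spectral theorem. The constants $C$ below do not depend on $t_0$. For $L\ge t_0$ let $G:=\arctan(A/L)=\frac12\int_L^\infty(r_t+r_{-t})\,dt$, the integral converging strongly. Then
\begin{equation}\label{arctan}
\jp{u,\ii[H,G]u}=-\int_L^\infty\Re\jp{u_{-t},H'u_t}\,dt .
\end{equation}

Let $t\ge t_0$. From $(H-z)u_{\pm t}=r_{\pm t}f+\ii r_{\pm t}H'u_{\pm t}$ we get
\[
\|(H-z)u_{\pm t}\|\le t^{-1}\|f\|+Ct^{-1}\|u_t\| .
\]
Next, $[A,\jp N^{-1}]=\cO(\jp n^{-1})$, and
\[
(A\pm\ii t)\jp N^{-1}u_{\pm t}=\jp N^{-1}u+[A,\jp N^{-1}]u_{\pm t}.
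\]
So $\|\jp N^{-1}u_{\pm t}\|\le2t^{-1}\|\jp N^{-1}u\|$ if $t_0$ is large. Splitting at $\jp n=t^{1/4}$ gives
\[
\|\omega^{1/2}u_{\pm t}\|^2\le\omega(t^{1/4})\,t^{-1}M^2+Ct^{-3/2}\|\jp N^{-1}u\|^2 .
\]
Finally $r_tbr_t=br_t^2+r_t[b,A]r_t^2$, and the last term has expectation at most $Ct^{-1}\|u_t\|^2$ in absolute value. With \eqref{Hprime}, these bounds give
\begin{multline*}
\big|\jp{u_{-t},H'u_t}-\jp{u,br_t^2u}\big|\\
\le Ct^{-3/2}\big(M\|f\|+\|\jp N^{-1}u\|^2\big)+C\big(t^{-2}+t^{-1}\omega(t^{1/4})\big)M^2 .
\end{multline*}

Since $\int_L^\infty r_t^2\,dt=-\ii r_L$ and $u=(A+\ii L)u_L$, the main term of \eqref{arctan} is
\[
\Re\jp{u,\ii bu_L}=L\jp{u_L,bu_L}+\tfrac12\jp{u_L,\ii[A,b]u_L}\ge\gamma L\|u_L\|^2-CM^2/t_0 .
\]
By \eqref{virial}, the left side of \eqref{arctan} is at most $C\|f\|_{B(A)}\|u\|_{B^*(A)}$. Taking the supremum over $L\geq t_0$,
\begin{multline*}
\gamma M^2\le C\|f\|_{B(A)}\big(\|u\|_{B^*(A)}+M\big)+C\|\jp N^{-1}u\|^2\\
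+C\Big(\frac1{t_0}+\int_{t_0}^\infty\omega(t^{1/4})\frac{dt}t\Big)M^2 .
\end{multline*}
Fix $t_0$ so large that the last term is at most $\gamma M^2/2$. The lemma follows.
\end{proof}

Let $J\subset I$ be as in Section \ref{S5}, with $\mu=\mu_0$, and put $\mathcal R(z):=(H-z)^{-1}(1-P_I)$. By compactness, Lemma \ref{upgrade} holds uniformly on $J^\pm$; it is trivial away from the real axis. The projection $1-P_I$ is bounded on $B(A)$, and $\|\jp N^{-1}u\|\le C\|u\|_{B^*}$. By part (i) and Lemma \ref{upgrade}, $\mathcal R(z):B\to B^*(A)$ is uniformly bounded on $J^+\cup J^-$. Taking adjoints, so is $\mathcal R(z):B(A)\to B^*$. A second application of Lemma \ref{upgrade} bounds $\mathcal R(z):B(A)\to B^*(A)$. We conclude by \eqref{PI}. \qed

\section{Proof of Theorem \ref{sharp}}\label{S7}

\begin{lemma}\label{quasi}
If $E$ has a regular neighborhood, there is $C$ such that
\begin{equation}\label{apriori}
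\|u\|_{B^*}\le C\|(H-\lambda)u\|_B
\end{equation}
for all real $\lambda$ with $|\lambda-E|\le1/C$ and all finitely supported $u$ that vanish on $\{|n|\le C\}$.
\end{lemma}

\begin{proof}
Let $J\subset I$ be as in Section \ref{S5}, with $E$ interior to $J$, and let $\lambda\in J$. As $\lambda$ is not an eigenvalue of $H$ on the range of $1-P_I$, we have in $\mathscr H$
\[
(1-P_I)u=\lim_{\epsilon\downarrow0}(H-\lambda-\ii\epsilon)^{-1}(1-P_I)(H-\lambda)u .
\]
By (b) and \eqref{PI}, $\|(1-P_I)u\|_{B^*}\le C\|(H-\lambda)u\|_B$. By (a), $\|P_Iu\|_{B^*}\le\frac12\|u\|_{B^*}$ if $u$ vanishes on a large enough ball.
\end{proof}

We contradict \eqref{apriori} in each case. For $a\in C_c^\infty(\R^d)$ we use Taylor's formula in the form
\begin{equation}\label{taylor}
(\Delta-h(\xi))(ae^{\ii n\cdot\xi})=e^{\ii n\cdot\xi}\big(-\ii\nabla h(\xi)\cdot\nabla a(n)+O(\|\nabla^2a\|_\infty)\big).
\end{equation}
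Let $\chi\ne0$ be smooth, radial and supported in $\{1<|x|<2\}$.

\subsection{The potential in part (i)}
As in \cite{NW}, we first choose a decaying solution and then read off the potential. Let $c:=2\sqrt d\sin(k/2)$ and $\gamma:=|w_0|/(2c)$. Take a real $\varphi\in C^\infty(0,\infty)$, constant on $(0,1]$ and on $[2,\infty)$, with $\cos2\varphi(1)=-\sgn w_0$ and $\cos2\varphi(2)=\sgn w_0$. Define
\[
U(t):=-c\varphi'(t)+\frac{w_0\sin2\varphi(t)}{2t},\qquad y(t):=\exp\Big(\ii\varphi(t)-\int_1^t\frac{w_0\cos2\varphi(r)}{2cr}\,dr\Big).
\]
Then $U$ is smooth, real and supported in $[1,2]$. A direct computation gives
\begin{equation}\label{ode}
-\ii cy'+Uy+\frac{w_0}{2\ii t}\,\bar y=0,\qquad|y(t)|\le C\min(t,1/t)^\gamma .
\end{equation}
Put $R_p:=2^{p^2}$ and $V(n):=\sum_{p\ge1}R_p^{-1}U(|n|/R_p)$. This potential has the stated decay. Whenever the denominator is non-zero, let
\[
c_\pm(\xi):=\mp\frac{w_0}{2\ii\,(h(\xi\pm\kappa)-h(\xi))}.
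\]

\subsection{The energies $E=4l$}
Let $\xi_*$ be a critical point of $h$ with $h(\xi_*)=E$. The trigonometric polynomials $h(\cdot\pm\kappa)-h$ are not identically zero, so there are $\xi$ arbitrarily close to $\xi_*$ at which $c_\pm$ are defined. With $R=4R_p$ set
\[
u(n):=\chi(n/R)\,e^{\ii n\cdot\xi}\Big(1+|n|^{-1}\sum_\pm c_\pm(\xi)e^{\pm\ii\kappa\cdot n}\Big).
\]
Then $Vu=0$, and the two corrections cancel $W\chi(n/R)e^{\ii n\cdot\xi}$ to leading order. By \eqref{taylor},
\[
|(H-h(\xi))u|\le C|\nabla h(\xi)|R^{-1}+C_\xi R^{-2}.
\]
Also $\|u\|_{B^*}\ge C^{-1}R^{(d-1)/2}$ for large $p$. Therefore
\[
\limsup_{p\to\infty}\|(H-h(\xi))u\|_B/\|u\|_{B^*}\le C|\nabla h(\xi)| .
\]
Letting $\xi\to\xi_*$ contradicts \eqref{apriori}.

\subsection{The energies $E=2d-2(d-2l)\cos(k/2)$}
We may assume $d\ne2l$, as otherwise $E=4l$. Let $\xi$ have $d-l$ coordinates equal to $k/2$ and $l$ coordinates equal to $k/2+\pi$. Then $h(\xi)=E$ and $\xi-\kappa=-\xi$ in $\T^d$. Moreover $\nabla h(\xi)=c\vartheta$ for a unit vector $\vartheta$. The number $c_+(\xi)$ is defined, because $h(\xi+\kappa)-E=4(d-2l)\sin k\sin(k/2)\ne0$.

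Fix $K\ge4$. Let $\chi_K$ be smooth, supported in $[1/K,K]$ and equal to $1$ on $[2/K,K/2]$, with $|\chi_K'(t)|\le C/t$. Let $g\in C_c^\infty(\vartheta^\perp)$ equal $1$ near $0$, with $g=1$ if $d=1$. For $R=R_p$ write $x=Rt\vartheta+x^\perp$, and set
\[
a(x):=(\chi_Ky)(t)\,g(R^{-3/4}x^\perp),\qquad u(n):=\Re\Big(a(n)e^{\ii n\cdot\xi}\big(1+c_+(\xi)|n|^{-1}e^{\ii\kappa\cdot n}\big)\Big).
\]
Below, $K$ is fixed and $p\to\infty$. On the support of $a$ we have $|x|=Rt+O_K(R^{1/2})$. So, up to errors $O_K(R^{-3/2})$, we may replace $|n|^{-1}$ by $(Rt)^{-1}$ and $V(n)$ by $R^{-1}U(t)$. Also $\nabla^2a$ and $\nabla(a/|x|)$ are $O_K(R^{-3/2})$.

The operator $H$ is real. The correction cancels the component of $Wae^{\ii n\cdot\xi}$ with momentum $\xi+\kappa$. The component with momentum $\xi-\kappa=-\xi$ has the same real part as its complex conjugate. So \eqref{taylor} and \eqref{ode} give
\begin{align*}
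(H-E)u&=\Re\Big(e^{\ii n\cdot\xi}\Big(-\ii c\,\vartheta\cdot\nabla a+Va+\frac{w_0}{2\ii|n|}\bar a\Big)\Big)+O_K(R^{-3/2})\\
&=\Re\Big(-\ii cR^{-1}e^{\ii n\cdot\xi}(\chi_K'y)(t)\,g(R^{-3/4}n^\perp)\Big)+O_K(R^{-3/2}).
\end{align*}
Let $\Gamma:=R^{3(d-1)/8}$. A portion of the supporting tube of length $\ell\ge R/K$ contains $O(\ell\,\Gamma^2)$ lattice points. The function $\chi_K'$ is supported in $[1/K,2/K]\cup[K/2,K]$, where $|y|\le CK^{-\gamma}$. Hence
\[
\|(H-E)u\|_B\le\big(CK^{-\gamma}+C_KR^{-1/2}\big)\Gamma .
\]
Since $\xi_1\notin\pi\Z$, we have $(\Re\zeta)^2+(\Re(\zeta e^{\ii\xi_1}))^2\ge C^{-1}|\zeta|^2$ for all $\zeta\in\C$. So for large $p$ the sum $|u(n)|^2+|u(n+\mathsf e_1)|^2$ is bounded below, independently of $K$, where $1\le t\le2$ and $g=1$. Thus $\|u\|_{B^*}\ge C^{-1}\Gamma$. Letting $p\to\infty$ and then $K\to\infty$ contradicts \eqref{apriori}. This proves (i).

\subsection{The center of the band}
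We prove (ii). Take $\xi_j:=2\pi j/d$ for $1\le j\le d$, so that $\sum_je^{\pm\ii\xi_j}=0$. Let $\Lambda_s$ be the indicator function of the layer $\{\one\cdot n=s\}$. For every function $a$,
\begin{equation}\label{layers}
\begin{gathered}
(\Delta-2d)(\Lambda_s\,ae^{\ii n\cdot\xi})=\sum_\pm\Lambda_{s\pm1}\,a_\pm e^{\ii n\cdot\xi},\\
a_\pm(x):=-\sum_je^{\mp\ii\xi_j}\big(a(x\mp\mathsf e_j)-a(x)\big).
\end{gathered}
\end{equation}
The potential $W$ vanishes on the layer $s=0$, and equals $\pm w_0\sin(k)|n|^{-\beta}\neq0$ on the layers $s=\pm1$. For large $R$ put
\[
u_0:=\Lambda_0\,\chi(n/R)e^{\ii n\cdot\xi},\qquad u_\pm:=-\Lambda_{\pm1}W^{-1}(\Delta-2d)u_0,\qquad u:=u_0+u_++u_- .
\]
Then $(H-2d)u=(\Delta-2d)(u_++u_-)$. By \eqref{layers}, $u_\pm=\Lambda_{\pm1}b_\pm e^{\ii n\cdot\xi}$ with smooth $b_\pm$ such that $|\nabla b_\pm|\le CR^{\beta-2}$. Applying \eqref{layers} again, $(H-2d)u$ is $O(R^{\beta-2})$ and is supported on $O(R^{d-1})$ sites with $|n|\le3R$. So
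\[
\|(H-2d)u\|_B\le CR^{\beta-1}R^{(d-2)/2},\qquad\text{while}\qquad\|u\|_{B^*}\ge C^{-1}R^{(d-2)/2}.
\]
As $\beta<1$, this contradicts \eqref{apriori} when $R\to\infty$. \qed

\end{document}
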